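# Crossed distances in noncommutative geometry

Claude

*Autonomous unpublished manuscript*

## Introduction

In noncommutative geometry, Euclidean space-time is a manifold with a discrete internal space attached to each point. No path joins the points of a discrete space, so lengths are measured with observables. Connes' distance [3] between two states of a spectral triple $(\mathcal A,\mathcal H,D)$ is
$$d(\varphi,\psi)=\sup\{\psi(a)-\varphi(a)\ :\ a=a^*\in\mathcal A,\ \|[D,a]\|\le1\}.$$
Is the internal space orthogonal to the manifold for this distance? And how does the Higgs field change the distance between two copies of the manifold?

Martinetti's thesis [1] and his article with Wulkenhaar [2] treat both questions for internal states $\varphi,\psi$ whose supports are projections $s_1,s_2$ of the algebra satisfying
$$s_1as_1=\varphi(a)s_1,\quad s_2as_2=\psi(a)s_2,\quad s_1as_2=0\quad(a=a^*),\qquad [D,s_1+s_2]=0. \tag{H}$$
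Theorem 3.7 of [1] then gives Pythagoras' equality. Theorem 3.7′ asserts that, after a scalar fluctuation, the distance is that of a Kaluza–Klein metric whose extra coefficient comes from the Higgs field.

Martinetti and Tomassini [4] later proved the equality for translated states of the doubled Moyal plane. D'Andrea and Martinetti [5] proved that, for product states of any two unital triples,
$$\sqrt{d_1^2+d_2^2}\ \le\ d\ \le\ d_1+d_2\ \le\ \sqrt2\,\sqrt{d_1^2+d_2^2}, \tag{1}$$
where $d_1,d_2$ are the distances in the factors. They showed with mixed states that $\sqrt2$ is optimal. D'Andrea [6] proved the equality when one factor is the canonical triple of a finite metric space and the states of the other are joined by a generalized geodesic. He left open whether it holds for all pure states, or for all characters.

Chapter 1 introduces a quadratic transport distance $W\ge d$, and calls a pair of states *geodesic* when $W=d$. Chapter 2 shows that (H) is one of several conditions implying this property.

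Chapter 3 removes (H). The distance $W$ satisfies Pythagoras' equality for all product states of all unital triples. For a manifold with geodesic distance $L$, any internal triple, and any internal states at finite distance, we prove
$$d(x\otimes\varphi,\,y\otimes\psi)^2=L(x,y)^2+w\big(L(x,y)\big)^2 ,$$
where $w$ is nondecreasing and goes from $d(\varphi,\psi)$ to $W(\varphi,\psi)$. So Pythagoras' equality holds at all scales **if and only if** the pair is geodesic. D'Andrea's question has a negative answer already for three-point spaces, where we compute the exact range of validity of the equality. The best constant in (1) for pure states is $\sqrt2$. For characters we lower it to $(1+\sqrt3)/2$.

Chapter 4 concerns fluctuations, allowing a gauge field and zeros of the Higgs field. We compute exactly the distance between the two sheets above a point. It follows that Theorem 3.7′ of [1] holds for all pairs of points **only if the modulus of the Higgs field is constant**. We replace it by two-sided bounds, which are optimal above a point.

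All triples are unital, tensor products of algebras are algebraic, and distances may be infinite. The letter $M$ denotes a compact connected Riemannian spin manifold of even dimension.

## 1. Noncommutative space

### 1.1 Curves of states

Write $\delta a=i[D,a]$, and let $\mathcal B$ be the $C^*$-algebra generated by $\mathcal A$ and $\delta\mathcal A$.

**Definition 1.1.** A *curve of speed $v$* from $\varphi$ to $\psi$ is a weak\* measurable family $(\rho_t)_{0\le t\le1}$ of states of $\mathcal B$ such that $\rho_0,\rho_1$ extend $\varphi,\psi$ and, for each $b=b^*\in\mathcal A$, the function $\rho_t(b)$ is Lipschitz with
$$\Big|\frac{d}{dt}\rho_t(b)\Big|\le v\,\rho_t\big((\delta b)^2\big)^{1/2}\quad\text{a.e.} \tag{2}$$
Let $W(\varphi,\psi)$ be the infimum of these speeds. The pair $(\varphi,\psi)$ is *geodesic* if $W(\varphi,\psi)=d(\varphi,\psi)$.

Integrating (2) gives $d\le W$. Reversing and concatenating curves shows that $W$ is a distance. Two points of $M$ form a geodesic pair: take for $\rho_t$ the normalized trace on the spinor fibre along a minimizing geodesic.

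This definition adapts the Benamou–Brenier formula [7], of which matrix versions appear in [9, 10].

### 1.2 The quadratic distance as a supremum

A *path* is a finite sum $a(t)=\sum f_j(t)a_j$, with $f_j\in C^\infty([0,1],\mathbb R)$ and $a_j=a_j^*\in\mathcal A$. We put
$$\langle a\rangle=\psi(a(1))-\varphi(a(0)).$$
A path is a *subsolution* if $\dot a+\frac12(\delta a)^2\le0$.

The next duality is classical for measures [8] and known for matrix algebras [10, 11]. We need it for an arbitrary triple.

**Proposition 1.2.** *The supremum $S$ of $\langle a\rangle$ over subsolutions equals $\frac12W(\varphi,\psi)^2$. When it is finite, there is a curve of speed $W(\varphi,\psi)$.*

*Proof.* Outside one null set, (2) holds for all $b$ in a given finite-dimensional space. So for a subsolution and a curve of speed $v$,
$$\frac d{dt}\rho_t(a(t))\le-\tfrac12\rho_t((\delta a)^2)+v\,\rho_t((\delta a)^2)^{1/2}\le\tfrac12v^2 .$$
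Hence $0\le S\le W^2/2$.

Suppose $S<\infty$. For a path $a$ and a smooth function $g>0$, set
$$X(a,g)=\dot a+\frac{(\delta a)^2}{2g}+S\int_0^1 g-\langle a\rangle\ \in C([0,1],\mathcal B).$$
We claim that $X(a,g)\le-\varepsilon<0$ is impossible. Adding a multiple of $t$ to $a$ does not change $X$, so we could assume $\langle a\rangle=S\int g+\varepsilon$. Then $\dot a+(\delta a)^2/2g\le0$. With $G=\int1/g$, the path $Ga$ is a subsolution in the time variable $G^{-1}\int_0^t1/g$. Thus $\langle a\rangle\le S/G\le S\int g$, a contradiction.

The map $X$ is jointly convex for the operator order. The elements dominating some $X(a,g)$ therefore form a convex set, disjoint from the open cone of negative invertible elements. By Hahn–Banach, there is a state $\Lambda$ of $C([0,1],\mathcal B)$ with $\Lambda(X(a,g))\ge0$ for all $a,g$.

Taking $a=\pm f1$ and $g\to0$ shows that $\Lambda$ restricts to Lebesgue measure on $C[0,1]$. So $f\mapsto\Lambda(fY)$ has a bounded density for each $Y\in\mathcal B$. Define $\rho_t(Y)$ as the limit of $\Lambda(f_{n,t}Y)$ along a fixed free ultrafilter, where $f_{n,t}$ is the normalized tent function of width $1/n$ at $t$. Each $\rho_t$ is a state. By Lebesgue's differentiation theorem, $\rho_t(Y)$ is a version of the density, and it is the continuous version when there is one.

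Now take $a=\pm fb$ with $f\ge0$, take $g=\kappa(f+\varepsilon)$, and let $\varepsilon\to0$:
$$\Big|f(1)\psi(b)-f(0)\varphi(b)-\int\dot f\,\rho_t(b)\Big|\le\int f\Big(\kappa S+\frac{\rho_t((\delta b)^2)}{2\kappa}\Big).$$
Thus $\rho_t(b)$ is Lipschitz, has boundary values $\varphi(b)$ and $\psi(b)$, and has derivative bounded by the last bracket. Minimizing over rational $\kappa>0$ gives (2) with $v=\sqrt{2S}$. ∎

### 1.3 Characters

The next lemma starts from a Hahn–Banach representation of $\psi-\varphi$, as in [13], and then uses multiplicativity.

**Lemma 1.3.** *Let $\varphi,\psi$ be characters at distance $0<d<\infty$. Put $\Delta=\psi-\varphi$ and $\mu=(\varphi+\psi)/2$. There is a state $\rho$ of $B(\mathcal H)$ such that, for all $a=a^*\in\mathcal A$,*
$$\Delta(a)^2+4\big(\mu(a)-\rho(a)\big)^2\le d^2\rho\big((\delta a)^2\big).$$

*Proof.* We may replace $D$ by $D\oplus(-D)$ and pull the resulting state back by $Y\mapsto Y\oplus Y$. The spectrum of $\delta a$ is then symmetric, so the functional $\delta a\mapsto\Delta(a)/d$ is dominated by the maximum of the spectrum. It extends to a state $\rho$ with
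$$\Delta(a)=d\,\rho(\delta a). \tag{3}$$
This identity extends to the completion of $\mathcal A$ for the norm $\|a\|+\|\delta a\|$.

For small $\varepsilon>0$, choose $b=b^*$ with $\mu(b)=0$ and $\Delta(b)\ge d(1-\varepsilon^6)$, such that $B=\delta b$ has norm at most $1$. Then $\rho((1-B)^2)\le2\varepsilon^6$. Hence $\rho(YB)$ and $\rho(BY)$ both equal $\rho(Y)+O(\varepsilon^3\|Y\|)$.

The elements $r=(1+i\varepsilon b)^{-1}=\int_0^\infty e^{-t-i\varepsilon tb}\,dt$ and $c=br$ lie in the completion. They satisfy
$$r=1-i\varepsilon c,\qquad \|\varepsilon c\|\le1,\qquad \delta c=rBr,\qquad \operatorname{Re}(ic)=\varepsilon c^*c .$$
Since $\varphi,\psi$ are characters, $\mu(c)=O(\varepsilon)$ and $\Delta(c)/d=1-\varepsilon^2d^2/4+O(\varepsilon^4)$. Expanding $rBr$ in (3) gives
$$\frac{2i}{\varepsilon}\rho(c)+\rho(cBc)=\frac{d^2}4+O(\varepsilon).$$
As $c$ is normal, $|\rho(cBc)|\le\rho(c^*c)$. Taking real parts yields $\rho(c^*c)\le d^2/4+O(\varepsilon)$, and then the same identity yields $\rho(c)=O(\varepsilon)$.

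Moreover $\delta c$ is a contraction with $\rho(\delta c)\to1$, so $\rho(a\,\delta c)\to\rho(a)$. Apply (3) to $ac$, using $\Delta(ac)=\Delta(a)\mu(c)+\mu(a)\Delta(c)$. We obtain
$$\mu(a)-\rho(a)=\lim_{\varepsilon\to0}\rho\big((\delta a-\rho(\delta a))\,c\big).$$
By Cauchy–Schwarz, the square of this number is at most $\frac{d^2}{4}\big(\rho((\delta a)^2)-\Delta(a)^2/d^2\big)$. ∎

## 2. Finite spaces

### 2.1 Geodesic pairs

**Proposition 2.1.** *The following pairs are geodesic.*

1. *Any two states, if $(\delta a)^2$ is a scalar for all $a=a^*$. This covers $\mathbb C^2$ and $M_2(\mathbb C)$ acting on $\mathbb C^2$.*
2. *Two states satisfying* (H).
3. *Two points of $\mathbb C^n$ whose distance equals their graph distance. Here the link $jk$ has length $\|s_jDs_k\|^{-1}$, the $s_j$ being the minimal projections.*

*Proof.* Put $\Delta=\psi-\varphi$. Suppose that $\varphi,\psi$ have extensions $\rho_0,\rho_1$ with $\Delta(a)^2\le v^2\rho_j((\delta a)^2)$ for $j=0,1$ and all $a=a^*$. Then $(1-t)\rho_0+t\rho_1$ has speed $v$.

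1) Any extensions work, with $v=d$.

2) Put $R=s_1Ds_2$. Then $\delta s_2=i(R-R^*)$, so $d\ge1/\|R\|$, and we may assume $R\ne0$. From $s_1\delta(a)s_2=i\Delta(a)R$ we get
$$s_1(\delta a)^2s_1\ge\Delta(a)^2RR^*,\qquad s_2(\delta a)^2s_2\ge\Delta(a)^2R^*R.$$
Choose states with $\rho_0(RR^*)=\rho_1(R^*R)=\|R\|^2$. They satisfy $\rho_0(s_1)=\rho_1(s_2)=1$, so they extend $\varphi,\psi$. Thus $W\le1/\|R\|$.

3) Here $s_j\delta(a)s_k=i(a_k-a_j)s_jDs_k$ always holds. The preceding argument gives $W(j,k)\le\|s_jDs_k\|^{-1}$, and we conclude by the triangle inequality. ∎

### 2.2 The three-point space

Let $\mathbb C^3$ act diagonally on $\mathbb C^3$, with $D$ real symmetric and $D_{13}D_{23}\ne0$. By [12], the distance $d=d(1,2)$ is given by
$$d^{-2}=D_{12}^2+\frac{D_{13}^2D_{23}^2}{D_{13}^2+D_{23}^2}.$$
For real $a$, the matrix $i\delta a$ is the cross product with the vector
$$n(a)=\big(D_{23}(a_3-a_2),\ D_{13}(a_1-a_3),\ D_{12}(a_2-a_1)\big).$$
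Let $b$ realize the distance, so that $b_2-b_1=d$ and $n=n(b)$ is a unit vector. Maximality of $b$ gives
$$n(a)\cdot n=(a_2-a_1)/d\quad\text{for all real } a. \tag{4}$$
For a real diagonal matrix $h$, let $\tau(h)\pm\sigma(h)$, with $\sigma\ge0$, be the eigenvalues of its compression to the plane $n^\perp$.

**Lemma 2.2.** *The compression of $h+i\delta a$ to $n^\perp$ has norm*
$$\sqrt{\tau(h)^2+(a_2-a_1)^2/d^2}+\sigma(h). \tag{5}$$
*Let $\ell>0$ and $k=\sqrt{1+d^2/\ell^2}$. The inequalities $|h_j-\tau(h)|\le k\sigma(h)$ hold for $j=1,2$ and all $h$ if and only if*
$$\ell\le\ell_0:=d^2\,|D_{12}|\,\min\Big(\Big|\frac{D_{13}}{D_{23}}\Big|,\Big|\frac{D_{23}}{D_{13}}\Big|\Big).$$

*Proof.* A real-linear map $z\mapsto\alpha z+\beta\bar z$ of the plane has norm $|\alpha|+|\beta|$. Together with (4), this gives (5).

Put $p_j=n_j^2$, so that $p_3=d^2D_{12}^2$. Taking $a=(0,0,1)$ in (4) gives $D_{23}n_1=D_{13}n_2$. Since $b_1\neq b_2$, both $p_1$ and $p_2$ are positive.

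For $j=1$, subtract a scalar so that $h_1=0$. The trace and determinant of the compression are
$$2\tau=(1-p_2)h_2+(1-p_3)h_3,\qquad \tau^2-\sigma^2=p_1h_2h_3 .$$
We have $(1-p_2)(1-p_3)=p_1+p_2p_3$. The arithmetic-geometric mean inequality then shows that the minimum of $\sigma^2/\tau^2$ is $p_2p_3/(p_1+p_2p_3)$. So the condition for $j=1$ is $\ell^2\le d^2p_2p_3/p_1$, that is, $\ell\le d^2|D_{12}D_{23}/D_{13}|$. The case $j=2$ is symmetric. ∎

## 3. Product of the continuous by the discrete

### 3.1 Product of geometries

Consider two triples, the first with a grading $\Gamma$. Their product has Dirac operator $D_1\otimes1+\Gamma\otimes D_2$. We write $d,W$ for the distances between $\varphi_1\otimes\varphi_2$ and $\psi_1\otimes\psi_2$, and $d_j,W_j$ for those between $\varphi_j$ and $\psi_j$.

For $a=a^*$, put $P=(\delta_1\otimes\mathrm{id})a$ and $Q=(\mathrm{id}\otimes\delta_2)a$. Then $\delta a=P+\Gamma Q$. As in [1], we average over the grading:
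$$\tfrac12\big((\delta a)^2+\Gamma(\delta a)^2\Gamma\big)=P^2+Q^2. \tag{6}$$
Let $\rho^1,\rho^2$ be states of $\mathcal B_1,\mathcal B_2$, and let $b=(\mathrm{id}\otimes\rho^2)a$. The Kadison–Schwarz inequality gives
$$\rho^1\big((\delta_1b)^2\big)\le(\rho^1\otimes\rho^2)(P^2), \tag{7}$$
and similarly for $Q$.

**Theorem 3.1.** *For all product states of any two unital triples,*
$$d_1^2+d_2^2\ \le\ d^2\ \le\ W^2=W_1^2+W_2^2 .$$
*In particular, a product of two geodesic pairs is geodesic and satisfies $d^2=d_1^2+d_2^2$.*

*Proof.* By (1) and $d\le W$, only the equality needs proof. For $a=a_1\otimes1+1\otimes a_2$ we have $(\delta a)^2=(\delta_1a_1)^2\otimes1+1\otimes(\delta_2a_2)^2$. So subsolutions add, and $W^2\ge W_1^2+W_2^2$ by Proposition 1.2.

Conversely, let $\rho^j_t$ be curves of speeds $v_j$, and put $\rho_t=\rho_t^1\otimes\rho_t^2$. By (6), a subsolution $a$ of the product satisfies $\dot a\le-\frac12(P^2+Q^2)$. By (2) and (7),
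$$\frac d{dt}\rho_t(a(t))\le-\tfrac12\rho_t(P^2+Q^2)+v_1\rho_t(P^2)^{1/2}+v_2\rho_t(Q^2)^{1/2}\le\tfrac12(v_1^2+v_2^2).$$
Integrate and apply Proposition 1.2 again. ∎

With Proposition 2.1, this contains Theorem 3.7 of [1]. It also gives the crossed distance for all states of $M_2(\mathbb C)$ acting on $\mathbb C^2$, a case left open there.

**Theorem 3.2.** *If $\varphi_1,\psi_1,\varphi_2,\psi_2$ are characters, then*
$$d\le\frac{1+\sqrt3}2\,\sqrt{d_1^2+d_2^2}.$$

*Proof.* By (1), we may assume $0<d_j<\infty$. Take $\Delta_j,\mu_j,\rho^j$ from Lemma 1.3, and put $\eta_j=\mu_j-\rho^j$. For $0\le\theta\le1$, the difference of the two product states is
$$\begin{aligned}\Delta_1\otimes\mu_2+\mu_1\otimes\Delta_2={}&\theta\,(\Delta_1\otimes\rho^2+\rho^1\otimes\Delta_2)\\&+\big((1-\theta)\Delta_1\otimes\mu_2+\theta\,\eta_1\otimes\Delta_2\big)\\&+\big((1-\theta)\mu_1\otimes\Delta_2+\theta\,\Delta_1\otimes\eta_2\big).\end{aligned}$$
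Evaluate on $a=a^*$ with $\|\delta a\|\le1$, so that $P^2+Q^2\le1$. By Lemma 1.3 and (7), the first line is at most $\theta\sqrt{d_1^2+d_2^2}$. The second line equals
$$\tfrac12\big((1-\theta)\Delta_1+2\theta\eta_1\big)\otimes\psi_2+\tfrac12\big((1-\theta)\Delta_1-2\theta\eta_1\big)\otimes\varphi_2 .$$
By the same lemma, it is at most $d_1\sqrt{(1-\theta)^2+\theta^2}$. The third line is symmetric. Hence
$$d\le\Big(\theta+\sqrt2\sqrt{(1-\theta)^2+\theta^2}\Big)\sqrt{d_1^2+d_2^2}.$$
Take $\theta=\frac12-\frac1{2\sqrt3}$. ∎

### 3.2 Crossed distance

The first factor is now $M$, with selfadjoint Dirac matrices $\gamma^k$ in an orthonormal frame. The second factor is any unital triple, with distances $d_I,W_I$ between two states $\varphi,\psi$. We write $x_1=x\otimes\varphi$ and $y_2=y\otimes\psi$.

**Lemma 3.3.** *For bounded selfadjoint operators $Y_k$ and $C$,*
$$\|Y_1+iC\|=\|\gamma^1\otimes Y_1+\Gamma\otimes C\|\le\Big\|\sum_k\gamma^k\otimes Y_k+\Gamma\otimes C\Big\|.$$

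*Proof.* The pair $\gamma^1,\Gamma$ is equivalent to a multiple of the two off-diagonal Pauli matrices, which gives the equality. Conjugation by $\gamma^1\Gamma$ changes the signs of $\gamma^1$ and $\Gamma$ and fixes the other $\gamma^k$. So the middle operator is half the difference of the last one and its conjugate. ∎

If $d_I=\infty$, then $d(x_1,y_2)=\infty$ by (1). The remaining case is the following.

**Theorem 3.4.** *Let $d_I<\infty$. There is a continuous nondecreasing function $w$ on $[0,\infty)$, depending only on the internal triple and on $\varphi,\psi$, such that for every $M$ and all $x,y\in M$,*
$$d(x_1,y_2)^2=L(x,y)^2+w\big(L(x,y)\big)^2,\qquad w(0)=d_I,\qquad \lim_{\ell\to\infty}w(\ell)=W_I .$$
*Consequently there is $\ell_*\in[0,\infty]$ such that Pythagoras' equality holds exactly when $L(x,y)\le\ell_*$. One has $\ell_*=\infty$ if and only if $(\varphi,\psi)$ is geodesic.*

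*Proof.* We reduce to one dimension, prove monotonicity, and compute the limit.

1) For $\ell>0$, define a supremum over internal paths,
$$\Phi(\ell)=\sup\{\langle a\rangle\ :\ \|\ell^{-1}\dot a(t)+i\,\delta a(t)\|\le1\text{ for all }t\}. \tag{8}$$
Let $\ell=L(x,y)>0$. Restricting an element of the product to a minimizing geodesic, and using Lemma 3.3, gives $d(x_1,y_2)\le\Phi(\ell)$.

Conversely, let $a$ be admissible in (8). Smoothing $\min(L(x,\cdot)/\ell,1)$ gives smooth functions $f:M\to[0,1]$ with $|\nabla f|\le1/\ell$, and with $f(x)$ and $1-f(y)$ arbitrarily small. By Lemma 3.3, the commutator of $a\circ f$ has pointwise norm $\big\||\nabla f|\,\dot a+i\delta a\big\|$. This is at most $1$, because $s\mapsto\|s\dot a+i\delta a\|$ is even and convex. Hence $d(x_1,y_2)=\Phi(\ell)$.

By (1), this remains true at $\ell=0$ if we set $\Phi(0)=d_I$. Apply (1), the triangle inequality and Theorem 3.1 on a large flat torus. They show that $\Phi$ is $1$-Lipschitz and that $w=\sqrt{\Phi^2-\ell^2}$ lies between $d_I$ and $W_I$.

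2) Let $0<\ell<\ell'$ and $q=\ell/\ell'$. Choose $\lambda,\nu\ge0$ with $\lambda^2+\nu^2/(1-q^2)=1$. Let $a$ be admissible for $\ell$, and put $\tilde a=\lambda a+\nu\ell't$. At each $t$, the contraction $\ell^{-1}\dot a+i\delta a$ is the compression of a unitary $U$. So $\ell'^{-1}\dot{\tilde a}+i\delta\tilde a$ is the compression of the normal operator $\nu+\lambda q\operatorname{Re}U+i\lambda\operatorname{Im}U$. By Cauchy–Schwarz,
$$(\nu+\lambda q\cos\theta)^2+\lambda^2\sin^2\theta\le\frac{\nu^2}{1-q^2}+\lambda^2=1 .$$
Thus $\tilde a$ is admissible for $\ell'$, and $\Phi(\ell')\ge\lambda\Phi(\ell)+\nu\ell'$. Optimizing gives $\Phi(\ell')^2\ge\Phi(\ell)^2+\ell'^2-\ell^2$, which is $w(\ell')\ge w(\ell)$.

3) Let $\alpha$ be a subsolution and put $a=\ell t+\alpha/\ell$. The operator $X=\ell^{-1}\dot a+i\delta a$ satisfies, uniformly in $t$,
$$X^*X=1+\ell^{-2}\big(2\dot\alpha+(\delta\alpha)^2\big)+O(\ell^{-3})\le1+O(\ell^{-3}).$$
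Since $\langle a\rangle=\ell+\langle\alpha\rangle/\ell$, we get $w(\ell)^2\ge2\langle\alpha\rangle-O(1/\ell)$. Proposition 1.2 gives $\lim w=W_I$. ∎

### 3.3 Examples

**Proposition 3.5.** *For the points $1,2$ of the three-point space of §2.2, one has $\ell_*=\ell_0$. In particular, if $D_{12}=0$, Pythagoras' equality fails for the characters $x_1,y_2$ whenever $x\ne y$.*

*Proof.* We keep the notation of §2.2. For every path,
$$\langle a\rangle=\int_0^1\big((1-t)\dot a_1+t\dot a_2+a_2-a_1\big)\,dt. \tag{9}$$
Suppose $0<\ell\le\ell_0$. Let $a$ be admissible in (8), and put $h=\dot a/\ell$. By Lemma 2.2, the integrand is at most $\ell\tau(h)+k\ell\sigma(h)+a_2-a_1$. By Cauchy–Schwarz, this is at most $k\ell$ times the norm (5). Hence $\Phi(\ell)\le k\ell=\sqrt{\ell^2+d^2}$.

Suppose $\ell>\ell_0$. By Lemma 2.2, there is a diagonal $h$ for which
$$p(t)=(1-t)h_1+th_2-\tau(h)-k\sigma(h)$$
is positive somewhere on $[0,1]$. Choose a smooth $\chi\ge0$ with $\int\chi p>0$. Put $g(t)=\big(\int_0^t\chi\big)h+u(t)1$, where the scalar function $u$ is chosen so that
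$$\tau(\dot g)+k\sigma(\dot g)+g_2-g_1=0. \tag{10}$$
This only prescribes $\dot u$. By (9), $\langle g\rangle=\int\chi p>0$.

For $\varepsilon\ge0$, consider
$$a^\varepsilon=\frac{\ell^2t+d\,b}{k\ell}+\varepsilon g,\qquad X^\varepsilon=\ell^{-1}\dot a^\varepsilon+i\delta a^\varepsilon .$$
The matrix $X^0$ is a rotation on $n^\perp$ and is the scalar $1/k<1$ on $\mathbb Rn$. By (5), the compression of $X^\varepsilon$ to $n^\perp$ has norm
$$1+\frac\varepsilon{k\ell}\big(\tau(\dot g)+k\sigma(\dot g)+g_2-g_1\big)+O(\varepsilon^2),$$
which is $1+O(\varepsilon^2)$ by (10). The off-diagonal blocks are $O(\varepsilon)$ and the last block is $1/k+O(\varepsilon)$. So $\|X^\varepsilon\|=1+O(\varepsilon^2)$, uniformly in $t$. Since $\langle a^\varepsilon\rangle=k\ell+\varepsilon\langle g\rangle$, we conclude that $\Phi(\ell)>k\ell$. ∎

**Proposition 3.6.** *For pure states of $M_3(\mathbb C)$ acting on $\mathbb C^3$, the ratio $d(x_1,y_2)/(L(x,y)+d_I)$ can be made arbitrarily close to $1$, uniformly in $x,y$. Hence the constant $\sqrt2$ in (1) is optimal for pure states.*

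*Proof.* In a basis $e_0,e_1,e_2$, take $D=\operatorname{diag}(1,\varepsilon,-\varepsilon)$. Let $\varphi,\psi$ be the vector states of
$$\sqrt{1-\varepsilon}\,e_0+\sqrt{\varepsilon/2}\,(e_1\mp e_2).$$
For $a=a^*$,
$$\psi(a)-\varphi(a)=2\varepsilon\operatorname{Re}a_{12}+\sqrt{8\varepsilon(1-\varepsilon)}\operatorname{Re}a_{02}.$$
If $\|\delta a\|\le1$, then $|a_{12}|\le1/(2\varepsilon)$ and $|a_{02}|\le1$. The element $b=(e_{12}+e_{21})/(2\varepsilon)$ has $\|\delta b\|=1$. So $1\le d_I\le1+\sqrt{8\varepsilon}$.

The path $\ell t\,e_{00}+b$ is admissible in (8), and gives $\Phi(\ell)\ge(1-\varepsilon)\ell+1$. Let $\varepsilon\to0$, taking $\ell=1$ for the last assertion. ∎

## 4. Fluctuation of the metric

### 4.1 The two-sheet model

The internal triple is now finite-dimensional, with a real or complex algebra. After a fluctuation by a gauge field $A$ and a scalar field, the commutator has the form [1, Chapter 4]
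$$\delta a=\sum_k\gamma^k\otimes(\partial_ka+[A_k,a])+\Gamma\otimes i[D_H,a],$$
where $D_H$ is a smooth field of selfadjoint matrices.

We assume that (H) holds for $D_H(z)$ at every point $z$, and that the $A_k$ commute with $s_1$ and $s_2$. The setting of [1] is the case $A=0$. Put $R=s_1D_Hs_2$ and $m=\|R\|$. The function $m$ is Lipschitz and may vanish. We assume $m\not\equiv0$, since otherwise the sheets are infinitely far apart.

**Lemma 4.1.** *For $a=a^*$, put $f=\varphi(a)$, $g=\psi(a)$, $F=(f+g)/2$ and $K=g-f$. For every unit tangent vector $v$,*
$$\sqrt{(\partial_vF)^2+m^2K^2}+\tfrac12|\partial_vK|\le\|\delta a\|. \tag{11}$$
*If $a=fs_1+gs_2$, the pointwise norm of $\delta a$ is bounded by each of*
$$\sqrt{|\nabla F|^2+m^2K^2}+\tfrac12|\nabla K|,\qquad \max(|\nabla f|,|\nabla g|)+m|K|. \tag{12}$$

*Proof.* Put $e=s_1+s_2$. The hypotheses give
$$e\,\delta(a)\,e=\delta(fs_1+gs_2)=\gamma(df)\otimes s_1+\gamma(dg)\otimes s_2+\Gamma\otimes iK(R-R^*).$$
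Apply Lemma 3.3 and compress to a pair of top singular vectors of $R$. This bounds $\|\delta a\|$ from below by the norm of
$$\begin{pmatrix}\partial_vf&-mK\\ mK&\partial_vg\end{pmatrix},$$
which is the left side of (11).

The second bound in (12) is the triangle inequality. For the first, split off $\frac12\gamma(dK)\otimes(s_2-s_1)$. The two remaining terms anticommute. ∎

We shall use (12) with Lipschitz functions. This is justified by mollification: if $|\nabla u|\le\beta$ a.e. with $\beta$ continuous, then $u$ is a uniform limit of smooth functions with gradients bounded by $\beta+o(1)$.

### 4.2 Distance between the sheets

**Theorem 4.2.** *For every $x\in M$,*
$$d(x_1,x_2)=\inf_z\int_0^\infty e^{-h(s)}\,ds,\qquad h(s)=\int_0^sm(z(s'))\,ds', \tag{13}$$
*where $z:[0,\infty)\to M$ runs over the Lipschitz curves with $z(0)=x$ and $|\dot z|\le\frac12$.*

*Proof.* Call the right side $K_*(x)$. It is finite, since one can travel to a point where $m>0$ and stop.

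If $\|\delta a\|\le1$, then (11) gives
$$m|K|+\tfrac12|\nabla K|\le1. \tag{14}$$
Along a curve with finite integral, $h\to\infty$ and $-\frac d{ds}\big(e^{-h}K(z)\big)\le e^{-h}$. Integrating gives $K(x)\le K_*(x)$.

Conversely, concatenating curves gives $K_*(z(0))\le s+e^{-h(s)}K_*(z(s))$. So $K_*$ is $2$-Lipschitz. Letting $s\to0$ at a point of differentiability shows that $K_*$ satisfies (14) a.e. Now use (12) with $F=0$ and $K=K_*$. ∎

### 4.3 Crossed distance

Let $L'(x,y)$ be the distance from $(x,0)$ to $(y,1)$ in $M\times[0,1]$ for the Kaluza–Klein metric $|dz|^2+m^{-2}dt^2$. To allow zeros of $m$, we define it as the infimum of $\int\sqrt{|\dot z|^2+u^2}$ over absolutely continuous curves with $\dot t=m(z)u$.

**Theorem 4.3.**

1. *For all $x,y$, one has $\frac12L'(x,y)\le d(x_1,y_2)\le L'(x,y)$. If $m>0$ and $1/m$ is $\varepsilon$-Lipschitz, then $d(x_1,y_2)\ge(1+\varepsilon/2)^{-2}L'(x,y)$.*
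2. *One has $d(x_1,x_2)<L'(x,x)$ wherever $m$ has a nonzero gradient. Thus $d(x_1,y_2)=L'(x,y)$ for all $x,y$ if and only if $m$ is constant.*
3. *One has $d(x_1,x_2)\ge c_0L'(x,x)$, with the optimal constant*
$$c_0=\int_0^\infty\frac{e^{-h}}{\cosh(\pi h/2)}\,dh\approx0.56 .$$

*Proof.* 1) The upper bound uses the interpolation of [1]. If $\|\delta a\|\le1$, then by (11) the derivative of $(1-t)f+tg$ along a curve is at most $\sqrt{|\dot z|^2+u^2}$.

For the lower bound, take
$$f=\tfrac12L(x,\cdot),\qquad g=\max\Big(f,\ \tfrac12\big(L'(x,y)-L(\cdot,y)\big)\Big).$$
Since $L'(x,y)\le L(x,z)+1/m(z)+L(z,y)$ for all $z$, we have $m|K|\le\frac12$. So the second quantity in (12) is at most $1$, while $g(y)-f(x)\ge L'(x,y)/2$.

Now let $1/m$ be $\varepsilon$-Lipschitz. Put $\ell=L(x,y)$, and let $\bar r$ be the mean of $1/m(x)$ and $1/m(y)$. Use (12) with $F=\cos\theta\,L(x,\cdot)$ and $K=\sin\theta/m$, and optimize over $\theta$. This gives
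$$(1+\varepsilon/2)\,d(x_1,y_2)\ge\sqrt{\ell^2+\bar r^2}.$$
On a minimizing geodesic from $x$ to $y$ we have $1/m\le\bar r+\varepsilon\ell/2$. Letting $t$ grow linearly along it gives $L'(x,y)\le(1+\varepsilon/2)\sqrt{\ell^2+\bar r^2}$.

2) Suppose $d(x_1,x_2)=L'(x,x)$. A minimizing curve for $L'(x,x)$ exists by Arzelà–Ascoli and weak compactness of $u$. Parametrize it so that $|\dot z|^2+u^2=1$. Integrating the derivative of $(t-\frac12)K(z)$ and using (14), we find
$$d(x_1,x_2)\le\int_0^{L'(x,x)}\max(|u|,|\dot z|).$$
So $u\dot z=0$ a.e.

Choose a component of the open set $\{s: m(z(s))>0,\ 0<t(s)<1\}$ on which $t$ is not constant. Varying $t$ alone shows that $u/m$ is constant on it, and this constant is nonzero. So $z$ equals a fixed point $z_0$ there, and $t$ runs through the whole interval $(0,1)$. Hence
$$L'(x,x)\ge2L(x,z_0)+1/m(z_0).$$
In (13), going to $z_0$ and stopping costs strictly less than the right side, unless $z_0=x$. Therefore $z_0=x$ and $d(x_1,x_2)\ge1/m(x)$.

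If $\nabla m(x)\ne0$, move a short way in the direction of the gradient and stop. Then $m(z(s))>m(x)$ for all $s>0$, and (13) gives $d(x_1,x_2)<1/m(x)$, a contradiction. A nonconstant Lipschitz function has a nonzero gradient somewhere. For constant $m$, apply 1) with $\varepsilon=0$.

3) We average lengths over great circles, in the spirit of Pu's inequality [14]. Put $\varrho(h)=1/\cosh(\pi h/2)$. For $0<\kappa<1$, the substitutions $\sinh(\pi h/2)$ and $\tanh(\pi h/2)$ give respectively
$$\int_{\varrho>\kappa}\frac{\kappa\,dh}{\sqrt{\varrho^2-\kappa^2}}=1,\qquad\int_{\varrho>\kappa}\frac{\varrho^2\,dh}{\sqrt{\varrho^2-\kappa^2}}=1, \tag{15}$$
where $h\ge0$.

Take a curve with finite integral in (13), and write $\varrho=\varrho(h(s))$. Follow it with $u=\kappa/(2\sqrt{\varrho^2-\kappa^2})$ until $\varrho=\kappa$. By (15), $t$ has then increased by $\frac12$. Retracing the curve with the same $u$ ends at $(x,1)$. Hence
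$$L'(x,x)\le\int_{\varrho>\kappa}\frac{\varrho\,ds}{\sqrt{\varrho^2-\kappa^2}}. \tag{16}$$

We have $e^{-h}=(\varrho/2)^{2/\pi}(1-\zeta)^{-2/\pi}$, with $\zeta=\frac12(1-\sqrt{1-\varrho^2})$. So $e^{-h}$ is a series in the powers $\varrho^{2n+2/\pi}$ with nonnegative coefficients. For $p>0$, scaling shows that $\varrho^p$ is a positive multiple of $\int_0^\varrho\varrho(\varrho^2-\kappa^2)^{-1/2}\kappa^{p-1}d\kappa$. Therefore there is a positive measure $\lambda$ on $(0,1)$ with
$$e^{-h}=\int_{\kappa<\varrho}\frac{\varrho\,d\lambda(\kappa)}{\sqrt{\varrho^2-\kappa^2}} .$$
Multiplying by $\varrho$ and integrating in $h$ shows, by (15), that $\lambda$ has total mass $c_0$. Integrating (16) against $\lambda$ gives $c_0L'(x,x)\le\int e^{-h}ds$, which proves the inequality.

For optimality, take the internal algebra $\mathbb C^2$ over a large flat torus, and write $L=L(x,\cdot)$. Choose a smooth $m>0$ with $m\le1/\cos\pi L$ for $L<\frac12$, and with equality for $L\le\frac12-\varepsilon$. Send $(z,t)$ to the point of latitude $\pi\min(L(z),\frac12)$ and longitude $\pi t$ on the sphere of radius $1/\pi$. This map does not increase lengths, and it sends $(x,0)$ and $(x,1)$ to antipodal points. So $L'(x,x)\ge1$.

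Along a radial curve of speed $\frac12$ one has $1/m=\cos(\pi s/2)=\varrho(h)$, that is, $ds=\varrho\,dh$. Stopping this curve at $L=\frac12-\varepsilon$ gives $d(x_1,x_2)\le c_0+o(1)$ as $\varepsilon\to0$. ∎

Part 2 contradicts Theorem 3.7′ of [1]. The proof given there tests the distance on a pair $(f_0,f_0-K)$, where $K$ is the conserved momentum of a geodesic. It treats $K$ as a constant, although $K$ depends on the endpoint of that geodesic. By (14), a constant $K$ is admissible only if $|K|\le1/\max m$. The value $d(x_1,x_2)=1/m(x)$ given by Theorem 3.2′ of [1] must likewise be replaced by (13).

### 4.4 The standard model

The internal algebra is $\mathbb H\oplus\mathbb C\oplus M_3(\mathbb C)$. Let $s_1,s_2$ be the units of $\mathbb H$ and $\mathbb C$. The proof of [1, Proposition 4.8] checks (H) and computes
$$m=m_t\sqrt{|1+h_1|^2+|h_2|^2},$$
where $(h_1,h_2)$ is the Higgs doublet and $m_t$ is the mass of the top quark. The projections $s_1,s_2$ are central, so they commute with every gauge field.

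**Corollary 4.4.** *For every gauge field and every Higgs field with $m\not\equiv0$, the distance between the two electroweak sheets above a point is given by (13), and all crossed distances between these sheets satisfy Theorem 4.3.*

## Conclusion

Orthogonality of the internal space to the continuum is governed by geodesics of states. Purity does not ensure it: the equality can fail for characters, and pure states come arbitrarily close to the worst case allowed by (1). The distance $W$, which the product reveals at large scale, satisfies Pythagoras' equality with no condition on the states.

The Higgs field does determine the distance between the sheets, through the nonlocal formula (13). The Kaluza–Klein metric is its approximation for slowly varying fields.

Two problems are not settled here. For characters, the best constant in (1) lies in $(1,\frac{1+\sqrt3}2]$, and we have not determined it. For $x\ne y$ and variable $m$, we have no closed formula for the distance, and we know only that the best constant in Theorem 4.3(1) lies in $[\frac12,c_0]$.

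## Bibliography

1. P. Martinetti, *Distances en géométrie non commutative*, thesis, Université de Provence (2001), arXiv:math-ph/0112038.
2. P. Martinetti, R. Wulkenhaar, *Discrete Kaluza–Klein from scalar fluctuations in noncommutative geometry*, J. Math. Phys. 43 (2002), arXiv:hep-th/0104108.
3. A. Connes, *Compact metric spaces, Fredholm modules, and hyperfiniteness*, Ergodic Theory Dynam. Systems 9 (1989).
4. P. Martinetti, L. Tomassini, *Noncommutative geometry of the Moyal plane: translation isometries, Connes' distance on coherent states, Pythagoras equality*, arXiv:1110.6164.
5. F. D'Andrea, P. Martinetti, *On Pythagoras theorem for products of spectral triples*, Lett. Math. Phys. 103 (2013), arXiv:1203.3184.
6. F. D'Andrea, *Pythagoras theorem in noncommutative geometry*, arXiv:1507.08773.
7. J.-D. Benamou, Y. Brenier, *A computational fluid mechanics solution to the Monge–Kantorovich mass transfer problem*, Numer. Math. 84 (2000).
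8. F. Otto, C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000).
9. E. Carlen, J. Maas, *Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance*, J. Funct. Anal. 273 (2017).
10. Y. Chen, W. Gangbo, T. Georgiou, A. Tannenbaum, *On the matrix Monge–Kantorovich problem*, European J. Appl. Math. 31 (2020).
11. M. Wirth, *A dual formula for the noncommutative transport distance*, arXiv:2104.11923.
12. B. Iochum, T. Krajewski, P. Martinetti, *Distances in finite spaces from noncommutative geometry*, J. Geom. Phys. 37 (2001).
13. F. D'Andrea, P. Martinetti, *A dual formula for the spectral distance in noncommutative geometry*, arXiv:1807.06935.
14. P. M. Pu, *Some inequalities in certain nonorientable Riemannian manifolds*, Pacific J. Math. 2 (1952).

**Summary.** We give a necessary and sufficient condition for Pythagoras' equality to hold at all scales in the product of a manifold by a spectral triple. We disprove the equality for characters and find the optimal constant for pure states. We compute the distance between the two sheets of the standard model above a point, which corrects the Kaluza–Klein formula.

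**Keywords:** noncommutative geometry, spectral distance, Pythagoras' theorem, optimal transport, Higgs field.
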